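\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Act}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bpi}{{\bm{\pi}}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\Ploc}{P_{\rm loc}}
\newcommand{\Av}{\operatorname{Av}}

\title{Independent Learning in Finite-Player Mean-Field Games:\\
A Short Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
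An independent learner treats its own observations as the state of a Markov
decision problem, even when they are not Markovian. Yongacoglu, Arslan and
Y\"uksel proved that, in a mean-field game with finitely many players, a
win-stay, lose-shift algorithm built on such learners reaches a subjective
$\epsilon$-equilibrium with high probability. We give a short, self-contained
proof of their theorem. The main simplification concerns the learning iterates.
Each iterate is an average of earlier targets, so the limit superior $D$ of the
error satisfies $D\le\gamma D$, where $\gamma<1$ is the discount factor. This
replaces the convergence theory for non-Markovian Q-learning on which the
original proof rests. The policy revisions are then handled by one scalar
recursion. Beyond the contraction principle, the proof uses only the basic
ergodic theory of finite Markov chains, and it covers mean-field, compressed and
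local observations together. We also show that subjective equilibria exist
under all three channels.
\end{abstract}

\noindent\textbf{Keywords:} independent learners, mean-field games, Q-learning,
satisficing, subjective equilibrium

\section{Introduction}

In a mean-field game, players affect one another only through the empirical
distribution of their states. When the population is finite and its members use
different policies, a player's observations need not form a controlled Markov
process. The player can still run Q-learning on them, and can use the result to
judge whether its policy is good enough. A joint policy that every player
judges to be good enough in the limit is a \emph{subjective equilibrium}.

\citet{YAY24} introduced this concept together with a decentralized algorithm
for finding it. Players hold their policies fixed for a long phase and estimate
their values. Those who are dissatisfied then experiment at random. The main
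theorem of that paper (Section~5.4 there) says that, if the phases are long
enough, play is at a subjective $\epsilon$-equilibrium with probability close
to one in every sufficiently late phase.

The published proof imports two results: a convergence theorem for Q-learning
under partial observations \citep{KY23}, and a theorem on satisficing paths in
symmetric games \citep{YAY23}. Both need adapting, the first to state values
and the second to subjective values. The proof then analyzes an idealized
algorithm with oracle access and transfers the conclusion through a sequence of
approximation lemmas. Here we prove the theorem directly from the definitions.

\medskip
\noindent\textbf{Contributions:}

\smallskip
1) Lemma~\ref{lem:avg} is a deterministic statement about running averages,
with a proof of a few lines. It yields the convergence of both the Q-factors and
the state values (Theorem~\ref{thm:iterates}).

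\smallskip
2) Theorem~\ref{thm:main} is the convergence theorem of \citet{YAY24}, under
slightly weaker hypotheses and with an explicit bound on the number of phases.
Its proof uses no oracle process and conditions only on the past.

\smallskip
3) Theorem~\ref{thm:exist} shows that subjective equilibria exist under
compressed and local observations, a question left open by \citet{YAY24}. It is
not needed for the proof of Theorem~\ref{thm:main}.

\subsection*{Organization}

Section~\ref{sec:model} sets up the game. Section~\ref{sec:learning} defines
the subjective functions and shows that they are learned.
Section~\ref{sec:main} states the algorithm and proves the main theorem.
Section~\ref{sec:discussion} treats variants, and the appendix contains the
existence proof.

\medskip
\noindent\textbf{Notation:} The supremum norm is $\|\cdot\|$. Superscripts
index players, and boldface marks profiles. We use the following ergodic
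theorem \citep[Theorems~1.7.7 and~1.10.2]{Norris}. An irreducible Markov chain
on a finite set has a unique invariant law, and this law charges every state.
From any initial law, the time average of any function of the chain converges
almost surely to its mean under the invariant law.

\subsection{Related Work}

The limits of Q-learning and value estimation under partial observations were
identified by \citet{SJJ94}. Convergence proofs were given by \citet{KY23},
\citet{SASM23} and \citet{KY24}, in settings more general than ours. Following
\citet{JJS94}, they split the error into auxiliary recursions. One recursion is
recognized as an empirical average, and we borrow that observation. The rest of
the error is controlled by showing that it eventually crosses a threshold and
then remains below it. We instead write the whole iterate as an average, which
makes the splitting and the threshold argument unnecessary. Taking a limit
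superior in a contractive inequality is a standard device. For Markovian data,
\citet{RA21} reach an inequality similar to our \eqref{eq:key} through the
action-replay process. A different route, by the ODE method, is taken by
\citet{CSBD24} and \citet{VBB26}.

Testing a policy over a long phase and then revising it at random appears in
\citet{FY06} and, for stochastic games, in \citet{AY17}. The idea that players
who share a policy can move as a block is from \citet[Theorem~3.6]{YAY23}.
Lemma~\ref{lem:merge} is their argument, shortened by counting distinct
policies instead of growing a chosen cohort. Lemma~\ref{lem:sym}, and the use
of a linear recursion over blocks of phases, are taken from \citet{YAY24}.

Our existence proof is a fixed point argument in the manner of \citet{Fink64}.
Related results for a single agent with a misspecified model are due to
\citet{PP02} and \citet{EP21}. \citet{KY24} suggest a Kakutani argument for
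subjective equilibria and note that it requires continuity of the limiting
Q-factors. We verify that continuity for the finite model.

\section{Model}\label{sec:model}

There are $n$ players, a finite set $\XX$ of local states, a finite set $\Act$
of actions, and a discount factor $\gamma\in(0,1)$. For a global state
$\bs\in\XX^n$, let $\mu(\bs)$ be the empirical distribution of its coordinates.
At time $t$ the global state is $\bx_t$. Player $i$ chooses $a^i_t$ and sees
its own cost $c^i_t=c(x^i_t,\mu(\bx_t),a^i_t)$. Given the past and the joint
action, the next local states are independent, with
\[
x^i_{t+1}\sim\Ploc(\,\cdot\mid x^i_t,\mu(\bx_t),a^i_t).
\]
The law of $\bx_0$ is arbitrary.

\begin{assumption}[Observations]\label{ass:obs}
For some map $f$ on empirical distributions, player $i$ observes
$y^i_t=\varphi^i(\bx_t)$, where $\varphi^i(\bs)=(s^i,f(\mu(\bs)))$.
\end{assumption}

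Mean-field observability is the case where $f$ is the identity. A general $f$
gives compressed observability, and a constant $f$ gives local observability.
Let $\YY$ be the range of $\varphi^i$, which is the same for every
$i$.\footnote{\citet{YAY24} also allow symbols that are never observed. The
learning iterates and their limits are zero at such symbols, so they affect
neither the algorithm nor the set of equilibria.}

Let $\Pi_S$ be the set of stationary policies, that is, transition kernels from
$\YY$ to $\Act$. A policy is \emph{soft} if all its entries are positive. Under
a joint policy $\bpi\in\Pi_S^n$, the players draw
$a^i_t\sim\pi^i(\cdot\mid y^i_t)$ independently, so $(\bx_t)$ is a Markov
chain.

\begin{assumption}[Irreducibility]\label{ass:irr}
The chain $(\bx_t)$ is irreducible under every $\bpi\in\Pi_S^n$.
\end{assumption}

We write $\lambda_\bpi$ for its invariant law. Assumptions~\ref{ass:obs}
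and~\ref{ass:irr} are in force from here on.

\section{Subjective Values and Independent Learning}\label{sec:learning}

\subsection{Subjective Equilibrium}

Fix $\bpi\in\Pi_S^n$, a player $i$, and $(y,a)\in\YY\times\Act$. Let
$E^i_{y,a}$ denote expectation in the following one-stage experiment: $\bx_0$
is drawn from $\lambda_\bpi$ conditioned on $\varphi^i(\bx_0)=y$, player $i$
plays $a$, and the others follow $\bpi$. The \emph{subjective functions} of
player $i$ are defined by
\begin{align}
W^i_\bpi(y,a)&=E^i_{y,a}\Big[c^i_0+\gamma\min_{b}W^i_\bpi(y^i_1,b)\Big],
\label{eq:W}\\
V^i_\bpi(y)&=\sum_{a}\pi^i(a\mid y)\,
E^i_{y,a}\Big[c^i_0+\gamma V^i_\bpi(y^i_1)\Big].
\label{eq:V}
\end{align}
Both right-hand sides are $\gamma$-contractions, so each equation has a unique
solution. These solutions are the optimal Q-function, and the value of $\pi^i$,
in the \emph{implied MDP} of \citet[Appendix~B]{YAY24}.

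\begin{definition}
The \emph{gap} of player $i$ at $\bpi$ is
\[
g^i(\bpi)=\max_{y\in\YY}\Big(V^i_\bpi(y)-\min_a W^i_\bpi(y,a)\Big).
\]
Given $\epsilon>0$, player $i$ is \emph{satisfied} at $\bpi$ if
$g^i(\bpi)\le\epsilon$. A joint policy at which everyone is satisfied is a
\emph{subjective $\epsilon$-equilibrium}.
\end{definition}

\begin{lemma}\label{lem:sym}
If $\pi^i=\pi^j$, then $g^i(\bpi)=g^j(\bpi)$.
\end{lemma}

\begin{proof}
Exchanging coordinates $i$ and $j$ leaves $\mu$ unchanged. As $\pi^i=\pi^j$,
the exchange preserves the transition matrix of $(\bx_t)$, and hence its unique
invariant law. It therefore turns the experiment of player $i$ into that of
player $j$. So the two players have the same equations
\eqref{eq:W}--\eqref{eq:V}.
\end{proof}

\subsection{Convergence of the Learning Iterates}

Each player keeps two tables, $Q_t\in\RR^{\YY\times\Act}$ and
$J_t\in\RR^{\YY}$, which start at zero. We drop the player's index. At time $t$
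one entry of each table is updated:
\begin{align}
Q_{t+1}(y_t,a_t)&=\Big(1-\frac1{N_t}\Big)Q_t(y_t,a_t)
+\frac1{N_t}\Big(c_t+\gamma\min_b Q_t(y_{t+1},b)\Big),\label{eq:Q}\\
J_{t+1}(y_t)&=\Big(1-\frac1{M_t}\Big)J_t(y_t)
+\frac1{M_t}\Big(c_t+\gamma J_t(y_{t+1})\Big).\label{eq:J}
\end{align}
Here $N_t$ and $M_t$ count the visits to $(y_t,a_t)$ and to $y_t$, up to and
including time $t$. With these step sizes, each entry is the arithmetic mean of
all the targets it has received. The next lemma exploits this.

Given a sequence $(z_s)_{s\ge0}$ and real numbers $(u_s)_{s\ge0}$, write
$\Av_{t,z}u_s$ for the mean of $u_s$ over $\{s<t:z_s=z\}$. An empty mean is
zero.

\begin{lemma}\label{lem:avg}
Let $(z_s)$ be a sequence in a finite set $Z$ that visits every point
infinitely often. Let the maps $F_s:\RR^Z\to\RR$ satisfy $|F_s(0)|\le C$ and
$|F_s(q)-F_s(q')|\le\gamma\|q-q'\|$. Define $q_t\in\RR^Z$ recursively by
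$q_t(z)=\Av_{t,z}F_s(q_s)$. If $q^*\in\RR^Z$ satisfies
\begin{equation}\label{eq:hyp}
\lim_{t\to\infty}\Av_{t,z}F_s(q^*)=q^*(z)\qquad\text{for all }z\in Z,
\end{equation}
then $q_t\to q^*$.
\end{lemma}

\begin{proof}
Since $|F_s(q)|\le C+\gamma\|q\|$, induction gives $\|q_t\|\le C/(1-\gamma)$.
Thus $D=\limsup_t\|q_t-q^*\|$ is finite. For each $z$,
\begin{equation}\label{eq:key}
|q_t(z)-q^*(z)|\le\gamma\,\Av_{t,z}\|q_s-q^*\|
+\big|\Av_{t,z}F_s(q^*)-q^*(z)\big|.
\end{equation}
The last term tends to zero. The running means of an infinite sequence have no
larger limit superior than the sequence itself, so the first term on the right
has limit superior at most $\gamma D$. As $Z$ is finite, $D\le\gamma D$. Hence
$D=0$.
\end{proof}

\begin{theorem}\label{thm:iterates}
Suppose the players follow a soft joint policy $\bpi$. From any initial law,
and for every player $i$, almost surely $Q^i_t\to W^i_\bpi$ and
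$J^i_t\to V^i_\bpi$.
\end{theorem}

\begin{proof}
The triples $(\bx_t,\ba_t,\bx_{t+1})$ form a Markov chain. It is irreducible on
the set of triples that can occur, because $(\bx_t)$ is irreducible. Its
invariant law is the law of the first triple when $\bx_0\sim\lambda_\bpi$.
Under this law each event $\{y^i_0=y,\ a^i_0=a\}$ has positive probability.
Conditioning on that event gives the experiment $E^i_{y,a}$, since $a^i_0$
depends on $\bx_0$ only through $y^i_0$.

Let $h$ be a function of the triple. By the ergodic theorem, the following hold
almost surely. Every pair $(y,a)$ is visited infinitely often. The mean of $h$
over the visits to $(y,a)$, being a ratio of two time averages, tends to
$E^i_{y,a}h$. Likewise, its mean over the visits to $y$ tends to
$\sum_a\pi^i(a\mid y)E^i_{y,a}h$. Now apply Lemma~\ref{lem:avg} along the
sample path twice, with
\begin{align*}
z_s&=(y^i_s,a^i_s), & F_s(q)&=c^i_s+\gamma\min_b q(y^i_{s+1},b), & q^*&=W^i_\bpi,\\
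z_s&=y^i_s, & F_s(q)&=c^i_s+\gamma\, q(y^i_{s+1}), & q^*&=V^i_\bpi.
\end{align*}
The costs take finitely many values, so $F_s(0)$ is bounded. In both cases
$F_s(q^*)$ is a fixed function of the $s$th triple, so \eqref{eq:hyp} is
exactly \eqref{eq:W} or \eqref{eq:V}.
\end{proof}

\subsection{Existence under All Three Channels}

\begin{theorem}\label{thm:exist}
There is $\sigma^*\in\Pi_S$ such that every gap vanishes at
$(\sigma^*,\dots,\sigma^*)$. For each $\epsilon>0$ there is $\rho>0$ such that
$(\sigma,\dots,\sigma)$ is a subjective $\epsilon$-equilibrium whenever
$\sigma\in\Pi_S$ and $\|\sigma-\sigma^*\|<\rho$.
\end{theorem}

The proof is in Appendix~\ref{app:exist}.

\section{Satisficing Dynamics and the Main Theorem}\label{sec:main}

\subsection{The Algorithm}

Fix $\epsilon>0$. The following is Algorithm~3 of \citet{YAY24}.

\begin{algo}[for player $i$]\label{alg}
The parameters are a finite set $\hPi\subset\Pi_S$, phase lengths
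$(T_k)_{k\ge0}$, a probability $e^i\in(0,1)$, and a tolerance $d^i>0$. The set
and the phase lengths are common to all players. Start from any
$\pi^i_0\in\hPi$, and in phase $k=0,1,\dots$ do the following.
\begin{enumerate}
\item Set the tables and visit counts to zero. Play $\pi^i_k$ for $T_k$ stages,
updating the tables by \eqref{eq:Q}--\eqref{eq:J}.
\item Using the final tables, test whether
$\max_y\big(J^i(y)-\min_aQ^i(y,a)\big)\le\epsilon+d^i$.
\item If the test is passed, put $\pi^i_{k+1}=\pi^i_k$. Otherwise draw
$\pi^i_{k+1}\sim(1-e^i)\delta_{\pi^i_k}+e^i\,\mathrm{Unif}(\hPi)$, using fresh
private randomness.
\end{enumerate}
\end{algo}

\begin{assumption}[Policy Set]\label{ass:grid}
Every policy in $\hPi$ is soft, and the set $\EE$ of subjective
$\epsilon$-equilibria in $\hPi^n$ is nonempty.
\end{assumption}

By Theorem~\ref{thm:exist}, this holds for every sufficiently fine finite net
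of soft policies.

\begin{assumption}[Tolerances]\label{ass:tol}
For all $i$ and all $\bpi\in\hPi^n$, we have
$g^i(\bpi)\notin(\epsilon,\epsilon+d^i]$.
\end{assumption}

\citet{YAY24} require $0<d^i<\bar d$, where $\bar d$ is the least nonzero value
of $|\epsilon-(V^j_\bpi(y)-\min_aW^j_\bpi(y,a))|$ over all $j$, $y$ and
$\bpi\in\hPi^n$. This implies Assumption~\ref{ass:tol}, because any gap above
$\epsilon$ is then at least $\epsilon+\bar d$.

\subsection{A Route to Equilibrium}

\begin{lemma}\label{lem:merge}
Under Assumption~\ref{ass:grid}, there is a map $\Phi:\hPi^n\to\hPi^n$ that
never changes the policy of a satisfied player, and whose $n$th iterate takes
values in $\EE$.
\end{lemma}

\begin{proof}
Let $\Phi$ fix the points of $\EE$. For $\bpi\notin\EE$, choose an unsatisfied
player $i$. By Lemma~\ref{lem:sym}, all users of $\pi^i$ are unsatisfied. If
they are the whole population, let $\Phi(\bpi)$ be any point of $\EE$.
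Otherwise, let them all copy the policy of one of the remaining players. Each
application of $\Phi$ thus either ends in $\EE$ or reduces the number of
distinct policies in use. At most $n-1$ reductions are possible.
\end{proof}

\subsection{Convergence}

Put $p=\prod_{i=1}^n\big(e^i/|\hPi|\big)$ and $\alpha=(p/2)^n$.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{ass:obs}--\ref{ass:tol} hold and all players follow
Algorithm~\ref{alg}. For every $\xi\in(0,1)$ there is $\widetilde T$ such that,
if $T_k\ge\widetilde T$ for all $k$, then
\[
\Pr(\bpi_k\notin\EE)\le\frac{\xi}{2}+(1-\alpha)^{\lfloor k/n\rfloor}
\qquad\text{for all }k\ge0.
\]
In particular, $\Pr(\bpi_k\in\EE)\ge1-\xi$ for all sufficiently large $k$.
\end{theorem}

\begin{proof}
Let $\eta=\alpha\xi/(2n)$, so that $\eta\le1/2$. Call a player's test
\emph{correct} if it is passed exactly when the player is satisfied.

Consider a phase played under $\bpi\in\hPi^n$ from a global state $\bs$. By
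Theorem~\ref{thm:iterates}, the quantity tested by player $i$ tends almost
surely to $g^i(\bpi)$ as the phase length grows. This limit is strictly below
$\epsilon+d^i$ if $i$ is satisfied. By Assumption~\ref{ass:tol}, it is strictly
above $\epsilon+d^i$ otherwise. There are finitely many pairs $(\bpi,\bs)$. So
we can choose $\widetilde T$ such that, in any phase of length at least
$\widetilde T$, all $n$ tests are correct with probability at least $1-\eta$.

Let $\FF_k$ be the history at the start of phase $k$, including $\bpi_k$ and
the current global state. Because the tables are reset, the bound just obtained
holds for phase $k$ conditionally on $\FF_k$. When all tests are correct, the
satisfied players keep their policies. Each unsatisfied player $i$
independently draws its component of $\Phi(\bpi_k)$ with probability at least
$e^i/|\hPi|$. Therefore
\[
\Pr\big(\bpi_{k+1}=\Phi(\bpi_k)\mid\FF_k\big)\ge
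\begin{cases}
1-\eta,&\bpi_k\in\EE,\\
p/2,&\text{always}.
\end{cases}
\]
Applying this in $n$ successive phases and using Lemma~\ref{lem:merge} gives
\[
\Pr\big(\bpi_{k+n}\in\EE\mid\FF_k\big)\ge
\begin{cases}
(1-\eta)^n\ge1-n\eta,&\bpi_k\in\EE,\\
\alpha,&\text{always}.
\end{cases}
\]
Hence $u_k=\Pr(\bpi_k\notin\EE)$ satisfies $u_{k+n}\le(1-\alpha)u_k+n\eta$.
Iterating, we get $u_k\le(1-\alpha)^{\lfloor k/n\rfloor}+n\eta/\alpha$, which
is the stated bound.
\end{proof}

\subsubsection*{Comments on the Proof of Theorem~\ref{thm:main}}

The theorem of \citet{YAY24} is the case where $f$ is the identity. Their
Assumptions~2, 5, 6 and~7 imply our Assumptions~\ref{ass:obs}--\ref{ass:tol},
in that order. Their aperiodicity hypothesis is not needed. In both proofs,
$\widetilde T$ depends on the game and on the fixed parameters of the
algorithm. A general $f$ gives their companion theorem for compressed and local
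observations.

The original argument conditions on the estimates being accurate throughout a
block of future phases. That event depends on the revisions made within the
block, so their conditional law requires some care. Taking one phase at a time
avoids the issue.

\section{Discussion}\label{sec:discussion}

\textit{Other revision rules.} We used only that, after a failed test, each
policy is drawn with probability at least $e^i/|\hPi|$. So $\delta_{\pi^i_k}$
may be replaced by any distribution on $\hPi$ computed from the player's policy
and tables. This recovers the extension noted after the theorem in
\citet{YAY24}.

\smallskip
\noindent\textit{Global observations.} Suppose $y^i_t=\bx_t$, and let $\hPi$
consist of policies that depend only on the player's own state and the mean
field. The exchange in Lemma~\ref{lem:sym} now also relabels the observations.
This does not change a maximum over all observations, so the gaps still agree,
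and the proof of Theorem~\ref{thm:main} goes through. Equations
\eqref{eq:W}--\eqref{eq:V} are then the player's true Bellman equations, so
$\EE$ consists of $\epsilon$-equilibria in the ordinary sense.

\smallskip
\noindent\textit{Limitations.} Like the original proof, ours gives no explicit
value for $\widetilde T$. The rate $\alpha$ comes from blind search and is very
small when $n$ is large.

\section{Conclusion}

The convergence of these independent learners rests on three elementary facts.
Running averages of contracting targets converge. Players who share a policy
share a gap, which lets unsatisfied groups merge until an equilibrium is
reached. Finally, the chance of following this route stays bounded below as the
phases lengthen, while the chance of leaving an equilibrium tends to zero.

\appendix

\section{Proof of Theorem~\ref{thm:exist}}\label{app:exist}

We use the theorem of \citet{Kak41}: a correspondence from a nonempty compact
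convex subset of $\RR^m$ to itself has a fixed point if it has a closed graph
and nonempty convex values.

\begin{lemma}\label{lem:fix}
Assign to each $\sigma\in\Pi_S$ an MDP with states $\YY$, actions $\Act$ and
discount factor $\gamma$, whose costs and transition probabilities are
continuous in $\sigma$. Let $W_\sigma$ be its optimal Q-function, and let
$V_\sigma$ be the value of $\sigma$ in it. Then $W_\sigma$ and $V_\sigma$ are
continuous in $\sigma$, and $V_{\sigma^*}=\min_aW_{\sigma^*}(\cdot,a)$ for some
$\sigma^*$.
\end{lemma}

\begin{proof}
If $v$ and $v'$ are the fixed points of $\gamma$-contractions $A$ and $A'$,
then $\|v-v'\|\le\|Av-A'v\|/(1-\gamma)$. This gives continuity. Let $B(\sigma)$
be the set of policies that, at each $y$, use only minimizers of
$W_\sigma(y,\cdot)$. Its values are nonempty and convex, and its graph is
closed because $W_\sigma$ is continuous. So $\sigma^*\in B(\sigma^*)$ for some
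$\sigma^*$. The function $\min_aW_{\sigma^*}(\cdot,a)$ then solves the policy
evaluation equation for $\sigma^*$, and hence equals $V_{\sigma^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The map $\bpi\mapsto\lambda_\bpi$ is continuous. Indeed, if $\bpi_m\to\bpi$,
then every limit point of $\lambda_{\bpi_m}$ is invariant under $\bpi$, and so
equals $\lambda_\bpi$. Each $\lambda_\bpi$ is strictly positive, so its
conditional laws given $\varphi^1(\bx_0)=y$ are continuous too. Thus
Lemma~\ref{lem:fix} applies to the implied MDP of player~$1$ at
$(\sigma,\dots,\sigma)$. It shows that $g^1(\sigma,\dots,\sigma)$ is continuous
in $\sigma$ and vanishes at some $\sigma^*$. By Lemma~\ref{lem:sym}, all
players have this same gap. Both claims follow.
\end{proof}

\noindent\textbf{Remark:} Lemma~\ref{lem:fix} also recovers the stationary
perfect equilibrium of \citet[Section~3]{YAY24}, and Assumption~\ref{ass:irr}
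is not needed for this. Let $f$ be the identity, and let all players other than
$i$ use $\sigma$. Given the whole past and $a^i_t$, the next local states are
independent. An opponent now at $x$ moves according to
$\sum_b\sigma(b\mid x,\mu)\Ploc(\cdot\mid x,\mu,b)$, where $\mu=\mu(\bx_t)$.
The observation $y^i_t=(x^i_t,\mu)$ determines how many opponents are at each
$x$. Hence $c^i_t$ and the conditional law of $y^i_{t+1}$ depend only on
$(y^i_t,a^i_t)$, and continuously on $\sigma$. So player $i$ faces a true MDP
on $\YY$. The policy $\sigma^*$ that Lemma~\ref{lem:fix} gives for this family
is optimal in its own MDP, from every initial state and among all
history-dependent policies. Therefore $(\sigma^*,\dots,\sigma^*)$ is a perfect
equilibrium.

\end{document}
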